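\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CO}{\mathscr{O}}
\newcommand{\CU}{\mathscr{U}}
\newcommand{\CL}{\mathscr{L}}
\newcommand{\CN}{\mathscr{N}}
\newcommand{\CT}{\mathscr{T}}
\newcommand{\CX}{\mathscr{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\g}{\operatorname{g}}
\newcommand{\dd}{\operatorname{d}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Pic}{Pic}
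\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Zero-cycles and rational points on Fano threefolds]
{Zero-cycles of degree one\\[1ex] and rational points on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a smooth Fano threefold of geometric Picard rank~1 over a field of characteristic~0
has a rational point as soon as it has a zero-cycle of degree~1.
We answer this for sixteen of the seventeen deformation families, the exception being cubic threefolds.
For Fano threefolds of index~1 the answer is positive exactly in genus~10 and~12.

In genus~8 and~9 we construct counterexamples over every number field.
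In genus~7 we obtain a counterexample by smoothing a union of twisted forms of the two del Pezzo threefolds of degree~6.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and the main results}

All fields of definition in this paper have characteristic~$0$.

A variety $X$ over a field $k$ has a zero-cycle of degree~$1$ if and only if the degrees of its closed points are coprime.
This is necessary for $X$ to have a $k$-point, and it is a classical problem to find the varieties for which it is also sufficient.
The basic example is provided by quadrics, by Springer's theorem~\cite{Spr52}.
For del Pezzo surfaces the answer has recently become complete: the condition is sufficient in every degree except~$2$,
see~\cite[Remark~1.5]{AS26}. Here we consider the problem in dimension~$3$.

Let $X$ be a smooth Fano threefold over $k$ such that $\Pic(X_{\bar k})$ is generated by an ample class~$H$.
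Its \emph{index} $\iota(X)$ and \emph{degree} $\dd(X)$ are defined by
\begin{equation*}
-K_X\sim\iota(X)H,\qquad \dd(X)=H^3.
\end{equation*}
If $\iota(X)=1$, we write $\dd(X)=2\g(X)-2$ and call $\g(X)$ the \emph{genus} of~$X$.
These invariants distribute the threefolds into seventeen families, see~\cite[\S12.2]{IP99}.

\begin{definition*}
A family has the \emph{Springer property} if, over every field of characteristic~$0$,
each smooth threefold of this family with a zero-cycle of degree~$1$ has a rational point.
\end{definition*}

All twisted forms are allowed in this definition. Our main result is the following.

\begin{theorem}\label{theorem:main}
Consider the families of smooth Fano threefolds of geometric Picard rank~$1$.
\begin{itemize}
\item[(i)] The family with $\iota=1$ and genus $\g$ has the Springer property if and only if $\g\in\{10,12\}$.
\item[(ii)] The families with $\iota\ge 3$, and those with $\iota=2$ and $\dd\in\{1,4,5\}$, have the Springer property.
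The family with $\iota=2$ and $\dd=2$ does not.
\end{itemize}
\end{theorem}

The result is summarized in Table~\ref{table:results}.

\begin{table}[h]
\caption{The Springer property for Fano threefolds}\label{table:results}
\begin{tabular}{|c|c|l|c|c|}
\hline
$\iota$ & $\dd$ or $\g$ & Model over $\bar k$ & Property & Proof\\
\hline\hline
$4$, $3$ & & $\PP^3$, quadric & yes & \S\ref{subsection:large-index}\\
\hline
$2$ & $\dd=1,4,5$ & del Pezzo threefolds & yes & \S\ref{subsection:large-index}\\
\hline
$2$ & $\dd=2$ & quartic double solid & no & \S\ref{subsection:small}\\
\hline
$2$ & $\dd=3$ & cubic & open & \\
\hline\hline
$1$ & $2\le\g\le 6$ & see Table~\ref{table:small} & no & \S\ref{subsection:small}\\
\hline
$1$ & $\g=7$ & $\OGr_+(5,10)\cap\PP^8$ & no & \S\ref{section:genus-7}\\
\hline
$1$ & $\g=8$ & $\Gr(2,6)\cap\PP^9$ & no & \S\ref{subsection:genus-8}\\
\hline
$1$ & $\g=9$ & $\LGr(3,6)\cap\PP^{10}$ & no & \S\ref{subsection:genus-9}\\
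\hline
$1$ & $\g=10$ & $(\mathrm{G}_2/P)\cap\PP^{11}$ & yes & \S\S\ref{subsection:octonions}--\ref{subsection:descent}\\
\hline
$1$ & $\g=12$ & zero locus in $\Gr(3,7)$ & yes & \S\ref{subsection:genus-12}\\
\hline
\end{tabular}
\end{table}

The negative assertions of Theorem~\ref{theorem:main} follow from a more precise statement.

\begin{theorem}\label{theorem:examples}
The following assertions hold.
\begin{itemize}
\item[(i)] Let $K$ be a number field. Fix a family with $\iota=1$ and $\g\in\{2,3,4,5,6,8,9\}$, or the family with $\iota=2$ and $\dd=2$.
Then it contains a smooth threefold over $K$ which has a zero-cycle of degree~$1$, but has no points over some completion of~$K$.
\item[(ii)] Over the field $\CC(s,u)((t))$ there is a smooth Fano threefold of geometric Picard rank~$1$, index~$1$ and genus~$7$
which has closed points of degrees $2$ and~$3$, but no rational points.
\end{itemize}
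\end{theorem}

Two questions are not settled here. The Springer property for cubic threefolds is a case of the Cassels--Swinnerton-Dyer conjecture,
see~\cite{Cor76}, and we neither prove nor disprove it.
Also, we do not know whether a counterexample of genus~$7$ exists over a number field.

\subsection{Earlier work and applications}

The case of cubic surfaces was completed by Alexeev and Schreieder~\cite{AS26}, after reductions due to Coray~\cite{Cor76} and Voisin~\cite{Voi26}.
Varieties with a zero-cycle of degree~$1$ and without rational points were found among conic bundle surfaces~\cite{CTC79},
del Pezzo surfaces of degree~$2$ (see \cite{KM17}, \cite[Remarque~4.3]{CT20}), and homogeneous spaces (see \cite{Flo04}, \cite{Par05}).
We use the customary method of this subject, which is to exclude rational points on a degenerate fiber.

Several entries of Table~\ref{table:results} were known or expected.
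The positive part of Theorem~\ref{theorem:main}(ii) is classical, and the case $\g=12$ is a short deduction from known geometry.
Voisin~\cite{Voi25} showed that for quartic threefolds there is not even a bound on the least odd degree of a point.
For systems of three quadrics the failure of Springer's theorem goes back to \cite{Cas79} and~\cite{Cor80}.
We still treat $\g\le 6$, since our construction gives these cases over all number fields at little cost.
The main new cases are $\g=7$, $8$ and~$9$, where we know of no earlier counterexamples.

The closest work on the arithmetic of these threefolds concerns rationality, see \cite{KP23} and~\cite{HT21}.
By \cite[Theorem~1.1]{KP23}, a threefold of genus $7$ or $12$ with a $k$-point is $k$-rational,
and a threefold of genus $9$ or $10$ with a $k$-point is $k$-unirational.
Our results say when the point can be replaced by a zero-cycle.

\begin{corollary}\label{corollary:rationality}
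Let $X$ be a smooth Fano threefold over $k$ of geometric Picard rank~$1$ and index~$1$ with a zero-cycle of degree~$1$.
If $\g(X)=12$, then $X$ is $k$-rational, and if $\g(X)=10$, then $X$ is $k$-unirational.
In any other genus $X$ need not be $k$-unirational.
\end{corollary}

For instance, the threefold of Theorem~\ref{theorem:examples}(ii) becomes rational over a quadratic and over a cubic extension of its ground field.

\subsection{Plan of the paper}

In \S\ref{section:positive} we prove the positive assertions of Theorem~\ref{theorem:main}.
For genus~$12$ we use the Hilbert scheme of conics.
For genus~$10$ we attach to the threefold a one-parameter family of cubic forms and use it to lower the degree of a closed point.

In \S\ref{section:number-fields} we prove Theorem~\ref{theorem:examples}(i).
In each family we write down equations, possibly very degenerate, that have a solution of degree~$3$ but no local solutions, and then perturb them.

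In \S\ref{section:genus-7} we prove Theorem~\ref{theorem:examples}(ii).
We glue a form of $\PP^1\times\PP^1\times\PP^1$ to a form of the flag threefold along a del Pezzo surface of degree~$6$, and smooth the union.

\medskip
\textbf{Notation and conventions.}
From now on a Fano threefold of given index is assumed to be smooth and of geometric Picard rank~$1$.
We write $\PP(V)$ for the space of lines in a vector space $V$, and $\langle Z\rangle$ for the linear span of a subscheme $Z$ of a projective space.
The norm of a finite extension $L/k$ is denoted by $\Nm_{L/k}$.

\section{Families with the Springer property}\label{section:positive}

In this section we prove the positive part of Theorem~\ref{theorem:main}.

\subsection{Standard facts and threefolds of large index}\label{subsection:large-index}

We use the following well-known facts throughout. The first is the Lang--Nishimura lemma, and the second is Springer's theorem.
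The third follows from the valuative criterion of properness and Hensel's lemma.

\begin{lemma}\label{lemma:standard}
The following assertions hold.
\begin{itemize}
\item[(i)] If a $k$-variety with a smooth $k$-point maps rationally to a proper $k$-variety $Y$, then $Y(k)\ne\varnothing$.
\item[(ii)] A quadratic form over $k$ that is isotropic over an extension of odd degree is isotropic over~$k$.
\item[(iii)] Let $\CX$ be flat and proper over $k[[t]]$, with special fiber $X_0$ and generic fiber~$X$.
If $X_0(k)=\varnothing$, then $X$ has no $k((t))$-points.
If the smooth locus of $X_0$ has a closed point of degree $n$, then so does~$X$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{proposition:large-index}
The families with $\iota\ge3$, and those with $\iota=2$ and $\dd\in\{1,4,5\}$, have the Springer property.
\end{proposition}

\begin{proof}
If $X$ has a zero-cycle of degree~$1$, then $\Br(k)\to\Br(X)$ is injective, so the class $H$ is defined over~$k$.
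Thus for $\iota(X)=4$ we have $X\cong\PP^3_k$, and for $\iota(X)=3$ we apply Springer's theorem.
Let $\iota(X)=2$. If $\dd(X)=1$, the unique base point of $|H|$ is rational.
If $\dd(X)=4$, then $X$ is an intersection of two quadrics in $\PP^5_k$ with a point of odd degree,
so it has a $k$-point by the theorems of Amer--Brumer and Springer, see \cite[Corollary~18.7]{EKM08}.
If $\dd(X)=5$, then $X$ is $k$-rational by \cite[Theorem~1.1]{KP23}.
\end{proof}

\subsection{Fano threefolds of genus 12}\label{subsection:genus-12}

\begin{proposition}\label{proposition:genus-12}
Let $X$ be a Fano threefold over $k$ with $\iota(X)=1$ and $\g(X)=12$. If $X$ has a closed point of odd degree, then $X(k)\ne\varnothing$.
\end{proposition}

\begin{proof}
Let $S(X)$ be the Hilbert scheme of conics on~$X$.
By \cite[Proposition~B.4.1]{KPS18} and its proof, over $\bar k$ there are vector bundles $\CU_3$ and $\CU_4$ of ranks $3$ and $4$ with $c_1=-H$ such that
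\begin{equation*}
S(X)_{\bar k}\cong\PP\big(\Hom(\CU_3,\CU_4)\big)\cong\PP^2,
\end{equation*}
the ideal sheaf of a conic being the cokernel of the corresponding morphism.
So the universal conic $\mathscr{C}\subset X\times S(X)$ is geometrically the degeneracy locus of $\CU_3\boxtimes\CO(-1)\to\CU_4\boxtimes\CO$.
Let $h$ be the class of a line on $\PP^2$. By the Porteous formula, the term of $[\mathscr{C}]$ linear in $h$ equals $H\cdot h$.
Hence the pushforward of $[\mathscr{C}]\cdot K_X^2$ to $S(X)$ is a divisor class of degree $22$ defined over~$k$.
Since $22$ is prime to $3$, we get $S(X)\cong\PP^2_k$.

In particular, we can choose a general conic $C\subset X$ defined over~$k$.
The linear system $|-K_X-2C|$ maps $X$ birationally onto a smooth quadric $Q\subset\PP^4$, see \cite{Tak89} or \cite[\S2]{KP18},
and this map is defined over~$k$.
By Lemma~\ref{lemma:standard}(i) the quadric $Q$ has a point of odd degree.
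Hence it has a $k$-point, and by the same lemma so does~$X$.
\end{proof}

\subsection{Fano threefolds of genus 10 and octonions}\label{subsection:octonions}

Let $V$ be the space of split octonions of trace zero. We write its elements as $v=(z,x,y)$ with $z\in k$ and $x,y\in k^3$.
It carries the quadratic form $q(v)=z^2+x\cdot y$, the symmetric bilinear form with $\langle v,v\rangle=q(v)$, and the cross product
\begin{equation*}
v\times v'=\Big(\tfrac12(x\cdot y'-y\cdot x'),\ zx'-z'x-y\wedge y',\ z'y-zy'+x\wedge x'\Big),
\end{equation*}
where $\wedge$ is the usual vector product on~$k^3$. The form $\varphi(v,v',v'')=\langle v\times v',v''\rangle$ is alternating, and
\begin{equation}\label{eq:cross}
v\times(v\times v')=q(v)v'-\langle v,v'\rangle v.
\end{equation}
The automorphism group $G$ of the cross product is split of type $\mathrm{G}_2$. Let $\fg\subset\mathfrak{so}(V)$ be its Lie algebra.

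Call a two-dimensional subspace $U\subset V$ \emph{special} if $U\times U=0$; it is then isotropic by~\eqref{eq:cross}.
The maximal parabolic subgroups of $G$ are the stabilizers of isotropic lines and of special subspaces.
For a nonzero isotropic vector $w$ put
\begin{equation*}
\Pi_w=\{v\in V\mid w\times v=0\}.
\end{equation*}
Taking $w=(0,e_1,0)$, which is enough by homogeneity, one finds
\begin{equation}\label{eq:perp}
\dim\Pi_w=3,\qquad \Pi_w^\perp=\{v\in V\mid w\times v\text{ is a multiple of }w\}.
\end{equation}
The special subspaces containing $w$ are exactly the two-dimensional subspaces of $\Pi_w$ containing~$w$.

For a two-dimensional subspace $A\subset\fg$, let $X_A\subset\Gr(2,V)$ be the scheme of special subspaces $U$
such that $\langle aU,U\rangle=0$ for all $a\in A$.
The next lemma descends Mukai's description to the ground field (cf.~\cite{Kuz22}).

\begin{lemma}\label{lemma:model}
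Let $X$ be a Fano threefold over $k$ with $\iota(X)=1$ and $\g(X)=10$ that has a closed point of odd degree. Then $X\cong X_A$ for some~$A$.
\end{lemma}

\begin{proof}
Over $\bar k$ this is Mukai's theorem, see \cite{Muk89} and~\cite{BKM25}.
The dual tautological bundle $E$ on $X_{\bar k}$ is stable and has $h^0(E)=7$.
It is the only globally generated stable bundle with its rank and Chern classes, by \cite[Proposition~B.1.5]{KPS18}.
Hence $E$ is Galois invariant.
The obstruction in $\Br(k)$ to its descent is killed by $h^0(E)=7$, and also by $2$ because $\det E\cong\omega_X^{-1}$.
So $E$ is defined over $k$ and embeds $X$ into $\Gr(2,V')$, where $V'=H^0(X,E)^\vee$.
Moreover, $\langle X\rangle\cong\PP^{11}$ and $X=\Gr(2,V')\cap\langle X\rangle$, since this holds over~$\bar k$.

Consider the space of $3$-forms $\varphi'$ on $V'$ with $\varphi'(U,U,-)=0$ for all points $U$ of~$X$.
Over $\bar k$ it meets the open $\mathrm{GL}(V')$-orbit, so it contains a $k$-point $\varphi'$ of this orbit.
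The stabilizer of the line $k\varphi$ in $\mathrm{GL}(V)$ is $\mathbb{G}_{\mathrm m}\times G$.
Hence, up to a scalar, $\varphi'$ comes from an octonion algebra over~$k$.
The points of $X$ give isotropic subspaces for its norm form, so this algebra is split by Springer's theorem.
Thus we may identify $(V',k\varphi')$ with $(V,k\varphi)$.
The special subspaces form the linear section $\Gr(2,V)\cap\PP(\fg)$, where $\fg\subset\mathfrak{so}(V)\cong\Lambda^2V$.
The span $\langle X\rangle$ has codimension $2$ in $\PP(\fg)$, and we take for $A$ its orthogonal in~$\fg$.
\end{proof}

\subsection{Flag threefolds and cubic forms}\label{subsection:flags}

Let $L$ be an extension of $k$ and let $a\in\fg\otimes L$. Define $F_a\subset\PP(V_L\oplus L)$ by the equations
\begin{equation}\label{eq:Fa}
q(w)=0,\qquad w\times aw=sw,\qquad q(aw)=s^2
\end{equation}
in $(w,s)$. At every point of $F_a$ we have $w\ne0$.
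Conversely, for $w\ne0$ the last equation follows from the second one by~\eqref{eq:cross}.
So by~\eqref{eq:perp} the points of $F_a$ correspond to isotropic lines $[w]$ with $aw\in\Pi_w^\perp$.

\begin{lemma}\label{lemma:F-to-X}
If $F_a(L)\ne\varnothing$ for some nonzero $a\in A\otimes L$, then $X_A(L)\ne\varnothing$.
\end{lemma}

\begin{proof}
If $aw\in\Pi_w^\perp$, the equation given by $a$ holds on the whole line $\PP(\Pi_w/Lw)$ of special subspaces.
The other equation of $X_A$ is linear on this line.
\end{proof}

We also consider the following cubic form in $(\mu,v)\in L\oplus V_L$:
\begin{equation}\label{eq:cubic}
\begin{aligned}
N_a(\mu,v)&=\mu^3+e_2(a,v)\mu+e_3(a,v),\\
e_2(a,v)&=-\tr(a^2)q(v)-3q(av),\\
e_3(a,v)&=2\varphi(v,av,a^2v)-\tfrac43\,q(v)\tr\big(a^3\circ(v\times-)\big),
\end{aligned}
\end{equation}
where the traces are taken on~$V$. Note that $e_i$ is homogeneous of degree $i$ in $a$ and of degree $i$ in~$v$.

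The next lemma identifies $F_a$ with the flag threefold and $N_a$ with a determinant.
The first identification is a version of Ottaviani's description of the zero loci of sections of the twisted Cayley bundle~\cite{Ott90}.

\begin{lemma}\label{lemma:matrices}
Suppose that $L$ is algebraically closed and $a$ is regular semisimple.
There is a linear isomorphism $M\colon V_L\oplus L\to\fsl_3(L)$ which takes $F_a$ onto the variety of traceless matrices of rank~$1$ and has the following property.
If $P(v)\in\fsl_3(L)$ is defined by $\tr\big(P(v)M(w,s)\big)=2\langle v,w\rangle$, then
\begin{equation*}
N_a(\mu,v)=\det\big(\mu+P(v)\big).
\end{equation*}
Moreover, the forms $e_2(a,-)$ and $e_3(a,-)$ are nonzero.
\end{lemma}

\begin{proof}
Conjugating by $G$, we may assume that $a(z,x,y)=(0,\alpha x,-\alpha y)$,
where $\alpha$ is a diagonal matrix with distinct entries $\alpha_1,\alpha_2,\alpha_3$ of sum zero.
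Let $(i,j,l)$ run through the cyclic permutations of $(1,2,3)$, and put $\delta_i=\alpha_j-\alpha_l$.
For $w=(z,x,y)$ the equations~\eqref{eq:Fa} read
\begin{gather}
(\alpha_iz-s)x_i=\delta_iy_jy_l,\qquad(\alpha_iz-s)y_i=\delta_ix_jx_l,\label{eq:six}\\
\sum_i\alpha_i^rx_iy_i=-z^{2-r}s^r,\qquad r=0,1,2.\label{eq:three}
\end{gather}
Define $M=M(w,s)$ by
\begin{equation*}
M_{ii}=\frac{\alpha_iz-s}{\delta_j\delta_l},\qquad M_{jl}=\frac{x_i}{\delta_i},\qquad M_{lj}=\frac{y_i}{\delta_i}.
\end{equation*}
Since $\delta_j\delta_l=-(\alpha_i-\alpha_j)(\alpha_i-\alpha_l)$, Lagrange interpolation gives
\begin{equation*}
\sum_iM_{ii}=0,\qquad\sum_i\alpha_iM_{ii}=-z,\qquad\sum_i\alpha_i^r\delta_i^2M_{jj}M_{ll}=-z^{2-r}s^r
\end{equation*}
for $r=0,1,2$. So $M$ is an isomorphism onto $\fsl_3(L)$, and~\eqref{eq:three} is equivalent to the vanishing of the three principal $2\times2$ minors of~$M$.
The equations~\eqref{eq:six} are the six other minors. This proves the first assertion.

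For $v=(\zeta,\xi,\eta)$ the entries of $P=P(v)$ are
\begin{equation*}
P_{ii}=-2\zeta\alpha_i,\qquad P_{jl}=\delta_i\xi_i,\qquad P_{lj}=\delta_i\eta_i.
\end{equation*}
Put $b=\sum\alpha_i^2=\frac12\tr(a^2)$ and $c=\alpha_1\alpha_2\alpha_3$.
Then $\delta_i^2=2b-3\alpha_i^2$ and $\alpha_i\delta_i^2=\alpha_i^3-4c$.
The coefficient of $\mu$ in $\det(\mu+P)$ is
\begin{equation*}
-\tfrac12\tr(P^2)=-2b\zeta^2-\sum\delta_i^2\xi_i\eta_i=-2b\,q(v)-3q(av).
\end{equation*}
The constant term is
\begin{equation*}
\det P=\Big(\delta_1\delta_2\delta_3(\xi_1\xi_2\xi_3+\eta_1\eta_2\eta_3)+2\zeta\sum\alpha_i^3\xi_i\eta_i\Big)-8c\zeta\,q(v).
\end{equation*}
The expression in the large brackets equals $2\varphi(v,av,a^2v)$, and
\begin{equation*}
\tr\big(a^3\circ(v\times-)\big)=2\zeta\sum\alpha_i^3=6c\zeta.
\end{equation*}
This agrees with~\eqref{eq:cubic}. Both coefficients are nonzero forms because all $\delta_i$ are nonzero.
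\end{proof}

We return to an arbitrary extension $L$ of~$k$.

\begin{lemma}\label{lemma:criterion}
Let $a\in\fg\otimes L$.
\begin{itemize}
\item[(i)] If $a$ is not semisimple, then $F_a(L)\ne\varnothing$.
\item[(ii)] If $a$ is regular semisimple and $F_a(L)\ne\varnothing$, then $N_a$ vanishes on an $L$-subspace of codimension at most $4$ in $L\oplus V_L$.
\item[(iii)] If $a$ is regular semisimple and $N_a$ has a nontrivial zero over $L$, then $F_a(L)\ne\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the element $a$ lies in the Jacobson--Morozov parabolic subalgebra of its nilpotent part, which is proper and defined over~$L$.
So $a$ preserves an isotropic line or a special subspace defined over~$L$.
Any nonzero vector $w$ in it satisfies $w\times aw=0$.

Now let $a$ be regular semisimple, and apply Lemma~\ref{lemma:matrices} over~$\bar L$.
Through $M$, an element $\gamma\in\Gal(\bar L/L)$ acts semilinearly on $\fsl_3(\bar L)$ and preserves the flag threefold.
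The automorphisms of this threefold are generated by conjugations and the transposition.
Hence $\gamma$ acts as $c_\gamma^{-1}\tau_\gamma$, where $c_\gamma$ is a scalar
and $\tau_\gamma$ is a semilinear automorphism or anti-automorphism of the ring $\Mat_3(\bar L)$.
It follows that $P(\gamma v)=c_\gamma\tau_\gamma(P(v))$.
The forms $e_2(a,-)$ and $e_3(a,-)$ are nonzero and defined over $L$, so $c_\gamma^2=c_\gamma^3=1$, that is, $c_\gamma=1$.
Thus the $\tau_\gamma$ define a Galois action on $\Mat_3(\bar L)$, for which both $M$ and the injective map
\begin{equation}\label{eq:embedding}
(\mu,v)\mapsto\mu+P(v)
\end{equation}
are equivariant.

An $L$-point of $F_a$ gives an invariant matrix $M_0$ of rank~$1$. The subspace
\begin{equation*}
M_0\cdot\Mat_3(\bar L)+\Mat_3(\bar L)\cdot M_0
\end{equation*}
is Galois stable, has codimension $4$, and consists of matrices of rank at most~$2$.
Its preimage under~\eqref{eq:embedding} is the subspace required in~(ii).

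To prove (iii), note that the invariant matrices are the symmetric elements of an algebra $B$ of degree $3$ with a unitary involution,
whose center $L'$ is a quadratic \'etale $L$-algebra, see~\cite[\S29.D]{KMRT98}.
A nontrivial zero of $N_a$ gives a nonzero symmetric element of reduced norm zero, so $B$ is split.
If $L'\cong L\times L$, then $F_a$ is the split flag threefold and we are done.
Otherwise the involution is adjoint to a hermitian form $h$ over $L'$, and $F_a$ is the variety of $h$-isotropic lines.
By Springer's theorem for the quadratic form $h(x,x)$ over $L$, it is enough to find a zero-cycle of odd degree on~$F_a$.
The split quadric $\{q=0\}$ contains a plane defined over $L$, and twice its class is numerically the cube of the hyperplane class.
Since $F_a$ has degree $6$, the pullback of this plane under the morphism $(w,s)\mapsto[w]$ is a zero-cycle of degree~$3$.
\end{proof}

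\subsection{Lowering the degree of a point}\label{subsection:descent}

The following argument is modeled on Springer's proof for quadrics.

\begin{proposition}\label{proposition:genus-10}
The family with $\iota=1$ and $\g=10$ has the Springer property.
\end{proposition}

\begin{proof}
Let $X$ have a zero-cycle of degree~$1$. By Lemma~\ref{lemma:model} we have $X=X_A$.
Semisimple elements that are not regular form a subset of codimension $3$ in~$\fg$, so a general line in $\PP(\fg)$ avoids them.
By Lemma~\ref{lemma:standard}(iii) we may replace $k$ by a field of Laurent series over it, and $A$ by a general deformation.
So we assume that $k$ is complete, that each geometric point of $\PP(A)$ is either regular semisimple or not semisimple,
and that all but finitely many are regular semisimple.
Lemmas~\ref{lemma:F-to-X} and~\ref{lemma:criterion} then give, for every nonzero $a\in A\otimes L$, the implication
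\begin{equation}\label{eq:implication}
N_a\text{ has a nontrivial zero over }L\quad\Longrightarrow\quad X(L)\ne\varnothing.
\end{equation}

Let $n$ be the least degree prime to $3$ of an extension $L/k$ with $X(L)\ne\varnothing$. Suppose that $n\ge2$.
We first find a regular semisimple $a_0\in A\otimes L$ such that $F_{a_0}(L)\ne\varnothing$
and the point $[a_0]\in\PP(A)$ has residue field~$L$.

Let $\CU$ be the tautological bundle on~$X$. For a point $(U,[w])$ of $\PP_X(\CU)$ consider the linear map
\begin{equation*}
A\to(\Pi_w/U)^\vee,\qquad a\mapsto\langle aw,-\rangle.
\end{equation*}
It vanishes only if the line of special subspaces containing $w$ lies on~$X$.
The Hilbert scheme of lines on $X$ is a curve \cite[Lemma~2.2.3]{KPS18}, so this happens only for $[w]$ in a subset of dimension at most~$1$.
Away from it, the kernel defines a rational map $\nu\colon\PP_X(\CU)\dashrightarrow\PP(A)$.
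This map is dominant. Indeed, for regular semisimple $a$ the variety $F_a$ is a threefold,
and the proof of Lemma~\ref{lemma:F-to-X} lifts its general point to a point of $\nu^{-1}([a])$.
The field $L$ is complete, and $\PP_X(\CU)$ is smooth and has an $L$-point.
By the implicit function theorem, the values of $\nu$ at $L$-points cover a nonempty subset of $\PP(A)(L)$ that is open in the valuation topology.
Such a subset contains a point $[a_0]$ as required.

Let $f$ be the irreducible form of degree $n$ on $A$ that vanishes at $a_0$, and put $d=\lceil n/2\rceil$.
Consider pairs $(\mu,v)$, where $\mu$ is a form of degree $d$ on $A$ and $v$ is a $V$-valued form of degree $d-1$ on~$A$.
They form a $k$-vector space of dimension
\begin{equation*}
(d+1)+7d=8d+1>4n.
\end{equation*}
So there is a nonzero pair whose value at $a_0$ lies in the subspace given by Lemma~\ref{lemma:criterion}(ii).
Since $d<n$, a common factor of $\mu$ and the components of $v$ cannot vanish at~$a_0$.
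Dividing by it, we obtain a pair with the same property and without common zeros, with $d$ replaced by some $d'\le d$.

By~\eqref{eq:cubic}, the function $R(a)=N_a(\mu(a),v(a))$ is a form of degree $3d'$ on $A$, and it is divisible by~$f$.
If $R=0$, then~\eqref{eq:implication} gives $X(k)\ne\varnothing$, contrary to $n\ge2$.
Otherwise $R/f$ has degree $3d'-n$, which is prime to~$3$.
This degree is at most $n/2$ for even $n$ and at most $(n+3)/2$ for odd $n$; in the latter case $n\ge5$.
Hence $R$ vanishes at a closed point of $\PP(A)$ whose degree is prime to $3$ and smaller than~$n$.
By~\eqref{eq:implication} this contradicts the choice of~$n$. Therefore $n=1$.
\end{proof}

\section{Counterexamples over number fields}\label{section:number-fields}

In this section we prove Theorem~\ref{theorem:examples}(i).

\subsection{Perturbation of equations}\label{subsection:perturbation}

Fix a number field $K$ and a place $v$ of $K$ above~$7$.
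Let $K_v$ be the completion, $O_v$ its ring of integers, $\kappa$ the residue field, and $\pi\in K$ a uniformizer.
Since $|\kappa|\equiv1\pmod 6$, we can choose $v$-adic units $\varepsilon,m\in K$ such that $\varepsilon$ is not a square and $m$ is not a cube in~$\kappa$. Put
\begin{equation*}
F=K(\sqrt{\varepsilon}),\qquad L=K(\theta),\quad\text{where }\theta^3=m.
\end{equation*}
Then $F\otimes K_v$ and $L_v=L\otimes K_v$ are unramified field extensions of $K_v$ of degrees $2$ and~$3$.
Let $D$ be the quaternion algebra $(\varepsilon,\pi)$ over~$K$. Its norm form
\begin{equation*}
\Nrd(y_0,y_1,y_2,y_3)=y_0^2-\varepsilon y_1^2-\pi y_2^2+\varepsilon\pi y_3^2
\end{equation*}
is anisotropic over~$K_v$.

\begin{lemma}\label{lemma:approximation}
Let $M$ be a closed subvariety of a weighted projective space over $K$,
and let $W$ be a finite-dimensional $K$-vector space of systems of homogeneous equations.
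If some system in $W$ has no solutions in $M(K_v)$, then the systems with this property are Zariski dense in~$W$.
\end{lemma}

\begin{proof}
Since $M(K_v)$ is compact, the property defines an open subset of $W\otimes K_v$.
A nonempty open subset of $W\otimes K_v$ meets $W$ in a Zariski dense set.
\end{proof}

We will apply this to equations vanishing at a given closed point, using the following form of Bertini's theorem.

\begin{lemma}\label{lemma:bertini}
Let $Z$ be a finite reduced subscheme of a smooth projective variety $M$, and let $\CL_1,\dots,\CL_c$ be line bundles with $c\le\dim M$.
Let $W_i\subset H^0(M,I_Z\otimes\CL_i)$ generate $I_Z\otimes\CL_i$.
Then a general element of $\bigoplus W_i$ cuts out a smooth subvariety of codimension $c$ containing~$Z$.
\end{lemma}

\begin{proof}
Away from $Z$ this is the usual Bertini theorem.
At a geometric point of $Z$ each $W_i$ surjects onto the cotangent space, so the differentials of general sections are independent.
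\end{proof}

For hyperplanes through a point of degree $3$, the hypothesis follows from the absence of rational points.

\begin{lemma}\label{lemma:plane}
Let $M\subset\PP^N_K$ be an intersection of quadrics, and let $Z\in M$ be a closed point of degree~$3$.
If $M\cap\langle Z\rangle$ has no $K$-points, then $M\cap\langle Z\rangle=Z$ as schemes.
\end{lemma}

\begin{proof}
If $\langle Z\rangle$ were a line, it would lie in~$M$.
So it is a plane, and $Z$ is cut out in it by a three-dimensional space of conics.
If the quadrics through $M$ do not restrict onto this space, then $M$ contains the base locus of a pencil of conics through $Z$ defined over~$K$.
This base locus either contains a line defined over $K$, or has length~$4$.
In both cases it has a $K$-point, a contradiction.
\end{proof}

\begin{corollary}\label{corollary:sections}
Let $M\subset\PP^N_K$ be a smooth variety cut out by quadrics, and let $Z\in M$ be a closed point of degree~$3$.
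Suppose that $c\le\dim M$ linear forms over $K$ vanish at $Z$ and have no common zeros in $M(K_v)$.
Then $M$ has a smooth linear section of codimension $c$ over $K$ which contains $Z$ and has no $K_v$-points.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:plane} the linear forms vanishing at $Z$ generate $I_Z(1)$ on~$M$.
Apply Lemmas~\ref{lemma:approximation} and~\ref{lemma:bertini} to the space of $c$-tuples of such forms.
\end{proof}

Note that the original forms need not be linearly independent.

\subsection{Fano threefolds of genus 8}\label{subsection:genus-8}

Consider the $15$-dimensional space of hermitian matrices $h=(h_{ij})_{0\le i,j\le2}$ over~$D$.
In its projectivization define $M$ by
\begin{equation*}
h_{ii}h_{jj}=\Nrd(h_{ij}),\qquad h_{ij}h_{jl}=h_{jj}h_{il},\qquad\{i,j,l\}=\{0,1,2\}.
\end{equation*}
Over a splitting field of $D$, hermitian matrices become alternating $6\times6$ matrices, and these equations become the Pl\"ucker relations.
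Thus $M\subset\PP^{14}_K$ is a form of $\Gr(2,6)$.
It contains the closed point $Z$ of degree $3$ given by $h_{ij}=\theta^{i+j}$.
Let $g_{ij}=\frac12(h_{ij}+h_{ji})$ be the scalar part of $h_{ij}$. The linear forms
\begin{equation}\label{eq:forms-8}
g_{11}-g_{02},\qquad g_{12}-mg_{00},\qquad g_{22}-mg_{01}
\end{equation}
vanish at~$Z$.

\begin{lemma}\label{lemma:genus-8}
The forms~\eqref{eq:forms-8} have no common zeros in $M(K_v)$.
\end{lemma}

\begin{proof}
Suppose that $h$ is a common zero. Since $\Nrd$ is anisotropic, some diagonal entry of $h$ is nonzero, and we scale it to be~$1$.
If $x=(x_0,x_1,x_2)$ is the corresponding column, then $h_{ij}=x_i\bar x_j$.
Define a linear map $\psi\colon L_v\to K_v$ by $\psi(\theta^i)=g_{0i}$ for $0\le i\le2$.
The vanishing of~\eqref{eq:forms-8} says that $g_{ij}=\psi(\theta^{i+j})$ for all $i$ and~$j$.
In particular $\psi\ne0$, and for $y=y_0+y_1\theta+y_2\theta^2\in L_v$ we have
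\begin{equation}\label{eq:transfer}
\psi(y^2)=\Nrd(y_0x_0+y_1x_1+y_2x_2).
\end{equation}
The bilinear form $\psi(yy')$ is nondegenerate because $L_v$ is a field.
Hence the map $y\mapsto\sum y_ix_i$ is injective, and the form~\eqref{eq:transfer} is anisotropic.

On the other hand, a multiple of $\psi$ maps $O_v[\theta]$ onto $O_v$.
Its reduction is a nonzero linear form $\bar\psi$ on the field $\kappa(\theta)$.
So $\bar\psi(y^2)$ is a nondegenerate ternary form over a finite field, and it is isotropic.
By Hensel's lemma the form~\eqref{eq:transfer} is isotropic, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:genus-8}
Theorem~\textup{\ref{theorem:examples}(i)} holds for $\g=8$.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{corollary:sections} to the forms~\eqref{eq:forms-8} together with two zero forms.
The resulting threefold is a Fano threefold of genus~$8$ without $K_v$-points. It has zero-cycles of degrees $3$ and~$14$.
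\end{proof}

\begin{remark}
The twisting by $D$ cannot be avoided: every section of the split $\Gr(2,6)$ by five hyperplanes has a rational point.
Indeed, by \cite[Theorem~1.4]{AS26} any four alternating forms on $k^6$ have a degenerate nontrivial linear combination.
If $x$ is a nonzero vector in its kernel, then the five forms impose at most four linear conditions on $y\in k^6/kx$
for the plane spanned by $x$ and $y$ to be isotropic.
\end{remark}

\subsection{Fano threefolds of genus 9}\label{subsection:genus-9}

Let $\omega_2$ and $\omega_4$ be the standard symplectic forms on $V_2=K^2$ and $V_4=K^4$.
Let $M\cong\LGr(3,6)\subset\PP^{13}_K$ be the Lagrangian Grassmannian of the form
\begin{equation*}
\omega=\omega_2\oplus\pi\omega_4
\end{equation*}
on $V_2\oplus V_4$. It contains the variety $\PP(V_2)\times\LGr(2,V_4)$ of direct sums.

In Pl\"ucker coordinates $\LGr(2,V_4)$ is given by
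\begin{equation*}
p_{12}+p_{34}=0,\qquad p_{12}^2+p_{13}p_{24}-p_{14}p_{23}=0.
\end{equation*}
Introduce linear forms $w_0,\dots,w_4$ on $\Lambda^2V_4$ by
\begin{gather*}
p_{12}=w_1-w_2,\qquad p_{14}=w_2,\qquad\varepsilon p_{23}=w_4,\\
p_{13}=w_3-(w_0-mw_4),\qquad\varepsilon p_{24}=w_3+(w_0-mw_4).
\end{gather*}
This change of coordinates is invertible over $K\cap O_v$. It identifies $\LGr(2,V_4)$ with the quadric
\begin{equation}\label{eq:quadric}
(w_0-mw_4)^2-\varepsilon(w_1-w_2)^2+w_2w_4-w_3^2=0.
\end{equation}
Let $x,y$ be the coordinates on~$V_2$, and consider the bilinear forms
\begin{equation}\label{eq:forms-9}
yw_0-xw_1,\qquad yw_2-xw_3,\qquad yw_3-xw_4.
\end{equation}
We regard them as linear forms on
\begin{equation}\label{eq:summands}
\Lambda^3(V_2\oplus V_4)=(\Lambda^2V_2\otimes V_4)\oplus(V_2\otimes\Lambda^2V_4)\oplus\Lambda^3V_4
\end{equation}
which are zero on the two outer summands. They vanish at the closed point $Z\in M$ of degree $3$ given by
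\begin{equation*}
(x,y)=(\theta,1),\qquad w=(m,\theta^2,\theta^2,\theta,1).
\end{equation*}

\begin{lemma}\label{lemma:genus-9}
The forms~\eqref{eq:forms-9} have no common zeros in $M(K_v)$.
\end{lemma}

\begin{proof}
Suppose that $U$ is a common zero.
Over $K_v(\sqrt\pi)$ let $U'$ be the image of $U$ under the map that is the identity on $V_2$ and multiplication by $\sqrt\pi$ on~$V_4$.
Then $U'$ is Lagrangian for $\omega_2\oplus\omega_4$.
The map only rescales the summands of~\eqref{eq:summands}, so the forms~\eqref{eq:forms-9} vanish at~$U'$.
The Galois conjugate of $U'$ is $\sigma U'$, where $\sigma=\mathrm{id}_{V_2}\oplus(-\mathrm{id}_{V_4})$.
The extension is totally ramified, so the reduction $\bar U\subset\kappa^6$ of $U'$ is a $\sigma$-invariant Lagrangian subspace.
Hence $\bar U$ is the direct sum of a line in $\kappa^2$ and a Lagrangian plane in~$\kappa^4$.

We obtain nonzero vectors $(x,y)\in\kappa^2$ and $w\in\kappa^5$ that satisfy~\eqref{eq:quadric} and annihilate~\eqref{eq:forms-9}.
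The latter condition means that
\begin{equation*}
w=(\alpha x,\alpha y,\beta x^2,\beta xy,\beta y^2)
\end{equation*}
for some $\alpha,\beta\in\kappa$. Then~\eqref{eq:quadric} becomes
\begin{equation*}
(\alpha x-m\beta y^2)^2-\varepsilon(\alpha y-\beta x^2)^2=0.
\end{equation*}
Since $\varepsilon$ is not a square, both brackets vanish.
This is a linear system for $\alpha$ and $\beta$ with determinant $my^3-x^3$, which is nonzero since $m$ is not a cube.
So $w=0$, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:genus-9}
Theorem~\textup{\ref{theorem:examples}(i)} holds for $\g=9$.
\end{proposition}

\begin{proof}
Corollary~\ref{corollary:sections} applied to the forms~\eqref{eq:forms-9} gives a Fano threefold of genus $9$ without $K_v$-points.
It has zero-cycles of degrees $3$ and~$16$.
\end{proof}

\subsection{The families of low degree}\label{subsection:small}

We need two preparations.

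First, substitute $h_{ij}=x_i\bar x_j$ in~\eqref{eq:forms-8}.
We get three quadratic forms $Q_1,Q_2,Q_3$ on the $12$-dimensional $K$-vector space~$D^3$.
They vanish at $(1,\theta,\theta^2)$, and by Lemma~\ref{lemma:genus-8} they have no nontrivial common zeros over~$K_v$.
Restricting them to a subspace containing $K^3$, we obtain forms with the same properties on $\PP^3$, $\PP^4$ or~$\PP^6$.

Second, embed $\Spec(L\times F)$ into a twisted cubic in $\PP^3_K$.
We get five geometric points in general linear position.
By the Buchsbaum--Eisenbud theorem~\cite{BE77}, their ideal is generated by the Pfaffians of an alternating $5\times5$ matrix of linear forms over~$K$,
see the proof of \cite[Lemma~3.3]{AS26}.
This matrix is a linear map $K^4\to\Lambda^2K^5$, which is injective because $\Spec(L\times F)$ has no $K$-points.
So there are linear forms $\ell_1,\dots,\ell_6$ on $\PP^9$ that cut out $\Spec(L\times F)$ on $\Gr(2,5)$.

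\begin{proposition}\label{proposition:small}
Theorem~\textup{\ref{theorem:examples}(i)} holds for $2\le\g\le6$, and for $\iota=\dd=2$.
\end{proposition}

\begin{proof}
Consider the systems of equations in Table~\ref{table:small}.
The last column gives a degree prime to $3$ of a zero-cycle on the threefolds we are going to construct.

\begin{table}[h]
\caption{Equations without $K_v$-solutions}\label{table:small}
\begin{tabular}{|c|c|l|c|}
\hline
Family & $M$ & Equations & Degree\\
\hline\hline
$\iota=\dd=2$ & $\PP(1,1,1,1,2)$ & $\Nrd(w,Q_1,Q_2,Q_3)$ & $2$\\
\hline
$\g=2$ & $\PP(1,1,1,1,3)$ & $\Nrd(w,x_1^3-mx_0^3,x_2^3,x_3^3)$ & $2$\\
\hline
$\g=3$ & $\PP^4$ & $\Nrd(0,Q_1,Q_2,Q_3)$ & $4$\\
\hline
$\g=4$ & $\PP^5$ & $\Nrd(x_2,x_3,x_4,x_5)$, \ $x_1^3-mx_0^3$ & $2$\\
\hline
$\g=5$ & $\PP^6$ & $Q_1$, \ $Q_2$, \ $Q_3$ & $8$\\
\hline
$\g=6$ & $\Gr(2,5)$ & $\ell_1$, \ $\ell_2$, \ $\Nrd(\ell_3,\ell_4,\ell_5,\ell_6)$ & $10$\\
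\hline
\end{tabular}
\end{table}

Since $\Nrd$ is anisotropic over $K_v$, none of these systems has a solution in $M(K_v)$.
Each of them has an evident solution $Z$ with residue field $L$, at which all the arguments of $\Nrd$ vanish.
For $\g=4$ there is also the solution $Z'=(0:0:\sqrt\varepsilon:1:0:0)$ of degree~$2$.
Let $W$ be the space of all systems of the same degrees that vanish at $Z$, and also at $Z'$ if $\g=4$.
In the first two rows we keep only the equations $cw^2+f(x)$.
By Lemma~\ref{lemma:approximation} it remains to see that a general element of $W$ defines a smooth threefold.

For $\g=3$ and $\g=5$ this follows from Lemma~\ref{lemma:bertini}.
In the first two rows we apply the same lemma to the branch surface in~$\PP^3$.
For $\g=6$ we combine it with Lemma~\ref{lemma:plane}.
For $\g=4$ a general quadric through $Z\cup Z'$ is smooth, as the example $x_0x_2+x_1x_3+x_4x_5$ shows.
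The scheme $Z\cup Z'$ is cut out by cubics, so Lemma~\ref{lemma:bertini} applies on this quadric.
\end{proof}

Propositions~\ref{proposition:genus-8}, \ref{proposition:genus-9} and~\ref{proposition:small} prove Theorem~\ref{theorem:examples}(i).

\section{A counterexample of genus 7}\label{section:genus-7}

In this section we prove Theorem~\ref{theorem:examples}(ii).
A del Pezzo surface of degree $6$ is a hyperplane section both of $\PP^1\times\PP^1\times\PP^1$ and of the flag threefold.
Its forms carry two Brauer classes, of exponents $2$ and~$3$, see~\cite{Blu10}.
We use one of them to exclude points on the first threefold and the other to exclude points on the second,
writing everything in terms of norm equations.
For related degenerations of Fano threefolds of degree $12$ over $\CC$ see~\cite{CI16}.

\subsection{Two del Pezzo threefolds of degree 6}\label{subsection:components}

We drop the notation of \S\ref{section:number-fields}. Put $k=\CC(s,u)$, and consider the Galois extensions
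\begin{equation*}
L=k(\sigma),\qquad F=k(\tau),\qquad E=k(\sigma,\tau),\qquad\text{where }\sigma^3=s,\ \tau^2=u.
\end{equation*}
The element $\lambda=\sigma+\sigma^2\in L$ has trace $0$ and norm $s(1+s)$. Define $b\in L$ and $a\in F$ by
\begin{equation*}
b=-\frac{\Nm_{L/k}(\lambda)}{\lambda}=-\sigma^2(1-\sigma+\sigma^2),\qquad a=\sqrt{-1}\,s(1+s)\frac{1+\tau}{1-\tau}.
\end{equation*}

\begin{lemma}\label{lemma:norms}
One has $\Nm_{F/k}(a)=\Nm_{L/k}(b)$. Moreover, $b\notin\Nm_{E/L}(E^\times)$ and $a\notin\Nm_{E/F}(E^\times)$.
\end{lemma}

\begin{proof}
Both norms equal $-s^2(1+s)^2$.
The valuation of $L=\CC(\sigma,u)$ at a root of $1-\sigma+\sigma^2$ has residue field $\CC(u)$, so it is inert in~$E$.
Hence norms from $E$ have even valuation, while $b$ has valuation~$1$.
Similarly, the valuation of $F=\CC(s,\tau)$ at $\tau=-1$ is inert in the cubic extension $E$, and $a$ has valuation~$1$ there.
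\end{proof}

Put $L_0=\{d\in L\mid\tr_{L/k}(\lambda d)=0\}$. This is a two-dimensional $k$-vector space containing~$k$.
We use coordinates $z\in E$, $r\in F$ and $d\in L_0$.
Over $\bar k$ they split into coordinates $(z_1,z_2,z_3,z_1',z_2',z_3')$, $(r,r')$ and $(d_1,d_2,d_3)$.
Here the subscript labels an embedding of $L$, and the prime marks the conjugate embedding of~$F$.
We write $a,a'$ and $b_i$, $\lambda_i$ in the same way.

Define $X_1\subset\PP(E\oplus F)\cong\PP^7_k$ by
\begin{equation}\label{eq:X1}
z_iz_i'=b_irr',\qquad b_lz_iz_j=arz_l',\qquad b_lz_i'z_j'=a'r'z_l,
\end{equation}
and $X_2\subset\PP(E\oplus L_0)\cong\PP^7_k$ by
\begin{equation}\label{eq:X2}
z_iz_i'=b_id_jd_l,\qquad b_lz_iz_j=ad_lz_l',\qquad b_lz_i'z_j'=a'd_lz_l,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$. Both sets of equations are Galois stable.
Identifying the subspaces $k\subset F$ and $k\subset L_0$, we realize the two ambient spaces as hyperplanes in $\PP^8_k$ that meet along $\PP(E\oplus k)$. Put
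\begin{equation*}
X_0=X_1\cup X_2\subset\PP^8_k,\qquad S=X_1\cap X_2.
\end{equation*}

\begin{lemma}\label{lemma:components}
Over $\bar k$ the variety $X_1$ is the Segre variety $\PP^1\times\PP^1\times\PP^1$, and $X_2$ is the flag threefold.
The scheme $S$ is a smooth del Pezzo surface of degree $6$, and it is a hyperplane section of both $X_1$ and~$X_2$.
\end{lemma}

\begin{proof}
Choose $c_i,c_i'\in\bar k$ with $c_ic_i'=b_i$ and $c_1c_2c_3=a$. Then $c_1'c_2'c_3'=a'$ by Lemma~\ref{lemma:norms}.
The substitution $z_i=c_iy_i$, $z_i'=c_i'y_i'$ makes all coefficients in~\eqref{eq:X1} and~\eqref{eq:X2} equal to~$1$.
Now~\eqref{eq:X1} are the equations of the Segre variety parameterized by
\begin{equation*}
r=1,\qquad y_i=x_i,\qquad y_i'=x_jx_l,\qquad r'=x_1x_2x_3,
\end{equation*}
and~\eqref{eq:X2} are the $2\times2$ minors of the matrix
\begin{equation*}
\begin{pmatrix}d_1&y_3&y_2'\\ y_3'&d_2&y_1\\ y_2&y_1'&d_3\end{pmatrix}.
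\end{equation*}
The equation $\sum\lambda_id_i=0$ cuts out a smooth divisor of bidegree $(1,1)$ on $\PP^2\times\PP^2$, since all $\lambda_i$ are nonzero.
On $\PP(E\oplus k)$ we have $r=r'=d_1=d_2=d_3$, and the two sets of equations agree.
They define the closure of $\{x_1x_2x_3=1\}$ in $\PP^1\times\PP^1\times\PP^1$, which is a smooth del Pezzo surface of degree~$6$.
\end{proof}

\begin{lemma}\label{lemma:points}
The variety $X_0$ has no $k$-points. Its smooth locus has closed points of degrees $2$ and~$3$.
\end{lemma}

\begin{proof}
A $k$-point of $X_1$ satisfies $\Nm_{E/L}(z)=b\Nm_{E/L}(r)$. By Lemma~\ref{lemma:norms} this forces $z=r=0$.
On $X_2$ we multiply the second equation in~\eqref{eq:X2} by $z_l$ and use the first one to get $z_1z_2z_3=ad_1d_2d_3$.
So a $k$-point of $X_2$ satisfies $\Nm_{E/F}(z)=a\Nm_{E/F}(d)$, which forces $z=d=0$. Thus $X_0(k)=\varnothing$.

The point $z=0$, $(r,r')=(1,0)$ lies on $X_1\setminus S$ and is defined over~$F$.
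Since $b_1=-\lambda_2\lambda_3$, the point
\begin{equation*}
(d_1,d_2,d_3)=(0,\lambda_3,-\lambda_2),\qquad z_1=z_1'=b_1,\qquad z_2=z_2'=z_3=z_3'=0
\end{equation*}
lies on $X_2\setminus S$. It is fixed by $\Gal(E/L)$, so it is defined over~$L$.
\end{proof}

\subsection{The smoothing}\label{subsection:smoothing}

By Lemma~\ref{lemma:components} the variety $X_0$ has normal crossings along~$S$.
We have $K_{X_i}\sim-2S$ and $S$ is geometrically connected, so $\omega_{X_0}\cong\CO_{X_0}(-1)$.
The Mayer--Vietoris sequence gives
\begin{equation}\label{eq:vanishing}
H^i(X_0,\CO_{X_0})=H^i(X_0,\CO_{X_0}(1))=0\qquad\text{for }i>0.
\end{equation}
The sheaf of first order deformations of the singularities of $X_0$ is the line bundle
\begin{equation*}
\CT^1\cong\CN_{S/X_1}\otimes\CN_{S/X_2}\cong\CO_S(2).
\end{equation*}
Smoothings of such Fano varieties were studied by Tziolas~\cite{Tzi15}. We give the short argument needed here.

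\begin{lemma}\label{lemma:unobstructed}
Let $\CN$ be the normal bundle of $X_0$ in $\PP^8$.
Then $H^1(X_0,\CN)=0$, and the map $H^0(X_0,\CN)\to H^0(S,\CT^1)$ is surjective.
\end{lemma}

\begin{proof}
We may work over $\bar k$. There are exact sequences
\begin{gather*}
0\to T_{X_i}(-\log S)\to T_{X_i}\to\CO_S(1)\to0,\\
0\to T_{X_0}\to T_{X_1}(-\log S)\oplus T_{X_2}(-\log S)\to T_S\to0.
\end{gather*}
The groups $H^2(T_{X_i})$, $H^1(\CO_S(1))$ and $H^1(T_S)$ vanish, hence $H^2(T_{X_0})=0$. Next, consider the exact sequence
\begin{equation*}
0\to T_{X_0}\to T_{\PP^8}\vert_{X_0}\to\CN\to\CT^1\to0,
\end{equation*}
and let $\CN'$ be the image of the middle map.
By~\eqref{eq:vanishing} and the Euler sequence we have $H^1(T_{\PP^8}\vert_{X_0})=0$, so $H^1(\CN')=0$.
Since also $H^1(\CO_S(2))=0$, both assertions follow.
\end{proof}

\begin{proposition}\label{proposition:smoothing}
There is a flat family $\CX\subset\PP^8_{k[[t]]}$ with special fiber $X_0$
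whose generic fiber $X$ is a smooth Fano threefold of geometric Picard rank $1$, index $1$ and genus~$7$.
\end{proposition}

\begin{proof}
Choose a section $f\in H^0(S,\CT^1)$ over $k$ with smooth zero locus~$\Gamma$.
By adjunction $\Gamma$ is a curve of genus~$7$.
Since $X_0$ is a local complete intersection, Lemma~\ref{lemma:unobstructed} shows that the Hilbert scheme of $\PP^8_k$ is smooth at the $k$-point $[X_0]$,
and that some tangent vector at this point maps to~$f$.
We extend this vector to a $k[[t]]$-point, and let $\CX$ be the corresponding family.

Formally near a geometric point of $S$, the family is a hypersurface $xy=t\tilde f$ in a smooth family of fourfolds,
where $\tilde f$ restricts to $f$ on~$S$. After a change of coordinates this equation becomes
\begin{equation}\label{eq:local}
xy=t\quad\text{away from }\Gamma,\qquad xy=tz\quad\text{along }\Gamma.
\end{equation}
Hence $X$ is smooth. It is geometrically connected, and $\omega_X\cong\CO_X(-1)$ by~\eqref{eq:vanishing}.
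So $-K_X$ is ample and $(-K_X)^3=12$.

To identify $X$ we compute its topological Euler characteristic~$e(X)$.
It is the same for all smooth members of the unique component of the Hilbert scheme through $[X_0]$.
So we may identify $\bar k$ with $\CC$ and replace $\CX$ by a family over a holomorphic disc with the same tangent vector.
By~\eqref{eq:local}, the Milnor fiber has the homotopy type of a circle at the points of $S\setminus\Gamma$,
and it is contractible at all other points of~$X_0$. Therefore
\begin{equation*}
e(X)=e(X_1\setminus S)+e(X_2\setminus S)+e(\Gamma)=(8-6)+(6-6)-12=-10.
\end{equation*}
By the classification \cite[Chapter~12]{IP99}, there are five families of smooth threefolds with ample $-K$ and $(-K)^3=12$.
Their Picard ranks $\rho$ and Hodge numbers are
\begin{equation*}
(\rho,h^{1,2})=(1,7),\ (2,6),\ (2,9),\ (3,8),\ (9,0).
\end{equation*}
The values of $e=2+2\rho-2h^{1,2}$ are $-10$, $-6$, $-12$, $-8$ and~$20$, respectively.
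So $X$ belongs to the first family, which is the one of index $1$ and genus~$7$.
\end{proof}

By Lemmas~\ref{lemma:points} and~\ref{lemma:standard}(iii), the threefold $X$ of Proposition~\ref{proposition:smoothing}
has closed points of degrees $2$ and $3$ and no $k((t))$-points. This proves Theorem~\ref{theorem:examples}(ii).

Theorem~\ref{theorem:examples} and Propositions~\ref{proposition:large-index}, \ref{proposition:genus-12} and~\ref{proposition:genus-10}
prove Theorem~\ref{theorem:main}.
Corollary~\ref{corollary:rationality} follows from it and \cite[Theorem~1.1]{KP23}, because a $k$-unirational variety has $k$-points.

\end{document}
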